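\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\textbf{\large SHARP ESTIMATES AND EXTREMAL DENSITIES FOR EIGENVALUES OF THE
DISK WITH FREQUENTLY ALTERNATING STEKLOV AND NEUMANN CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We maximize the $k$-th Steklov--Neumann eigenvalue of the disk when the
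Steklov condition occupies a given fraction $\alpha$ of the boundary. Along
maximizing sequences the two conditions alternate more and more often, and
the limit is described by a density $0\le\rho\le1$. Kao, Osting, Tan and
Viator conjectured that for $k\ge2$ the maximizing density is unique up to
rotation and $k$-fold symmetric, and they predicted its shape and the
multiplicity of the eigenvalue. We prove this conjecture for every even $k$
and all $\alpha\ge1/2$, and we express all these maxima through one obstacle
problem. More generally, for even $k$ we find a condition on $\alpha$,
independent of $k$, that is necessary and sufficient for the conjecture. It is
violated for $\alpha\le1/9$. Finally, we show that the conjecture is false
for every $k\ge2$ once $\alpha$ is below an absolute constant.
\end{abstract}

\section*{Introduction}

This paper deals with an extremal problem for alternating boundary
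conditions. One looks for harmonic functions in a disk that satisfy the
spectral Steklov condition on a subset of the circle and the Neumann condition
on its complement. Only the total length of the subset is prescribed. How
should the subset be arranged to make the $k$-th eigenvalue as large as
possible? If it splits into a growing number of short arcs, the problem
homogenizes to a Steklov problem with a weight, which is the local proportion
of the Steklov part. Thus one has to find the best weight among those with
values in $[0,1]$ and a given mean.

For a vibrating string, the extremal densities under such constraints were
found for all eigenvalues by Krein \cite{Kr}. For the Steklov problem the
classical results concern weights with no upper bound. The product of the
$k$-th eigenvalue and the total mass is at most $2\pi k$, as shown by
Weinstock \cite{We} for $k=1$ and by Hersch, Payne and Schiffer \cite{HPS} for
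all $k$. Girouard and Polterovich \cite{GP} proved that this constant is
sharp. For $k\ge2$ their nearly optimal weights concentrate, so they do not
answer the question above.

The optimization of Steklov--Neumann eigenvalues was studied by Ammari, Imeri
and Nigam \cite{AIN}. The problem with prescribed length was posed by Kao,
Osting, Tan and Viator \cite{KOTV}. They proved that extremal densities exist,
that the extremal values can be approached by partitions, and that the
constant density maximizes the first eigenvalue. On the basis of computations
they conjectured the form of the minimizers and of the remaining maximizers
\cite[Conjecture 1.6]{KOTV}.

The work closest to ours is that of Sun \cite{Sun}. There the conjecture on
minimizers is proved for $k=1$ and disproved for even $k$ when the Neumann
part is short. For maximizers, Sun established positivity, H\"older
continuity, and the existence of an arc where the density equals one. In
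particular, no partition is a maximizer. Sun also found the asymptotics of the
even-index maxima, and the multiplicities, as the length of the Neumann part
tends to zero. These results do not identify a maximizer for any $k\ge2$.

Here we treat the conjecture on maximizers. We first prove an upper bound for
all even eigenvalues of an arbitrary density. The trial functions are
compositions of the solution of one obstacle problem with finite Blaschke
products. We then compare this bound with a lower bound obtained by inserting
Neumann conditions along radii. The two agree when the Steklov part is at
least half of the circle, and this proves the conjecture in that range for all
even indices. When the Steklov part is short, we show that the predicted shape
is impossible for every index $k\ge2$.

Two ideas in the upper bound have been used elsewhere. Blaschke products were
combined with Borsuk's theorem by Fisher and Micchelli \cite{FM} in the theory
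of widths. Estimates of eigenvalues through families of maps with bounded
Ginzburg--Landau energy are due to Karpukhin and Stern \cite{KS}.

\section{Statement of the problem and main results}

Let $\D$ be the unit disk. We identify its boundary with
$\T=\mathbb R/2\pi\mathbb Z$, and integrals without limits are taken over
$\T$. Let $H$ be the real space $H^{1/2}(\T)$. We denote by $\E(u)$ the
Dirichlet integral of the harmonic extension of $u\in H$, and by $\Lambda$ the
Dirichlet-to-Neumann operator, $\Lambda e^{in\theta}=|n|e^{in\theta}$. Then
\begin{equation}\label{douglas}
\E(u)=\langle\Lambda u,u\rangle=\frac1{8\pi}\iint
\frac{(u(\theta)-u(t))^2}{\sin^2\frac{\theta-t}2}\dd\theta\dd t .
\end{equation}
For a bounded weight $\rho\ge0$, $\rho\not\equiv0$, the problem
\begin{equation}\label{problem}
\Lambda u=\lambda\rho u
\end{equation}
has eigenvalues $0=\lambda_0(\rho)<\lambda_1(\rho)\le\lambda_2(\rho)\le\dots$,
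repeated according to multiplicity. If $\rho$ is the indicator $1_\Gamma$ of a
set, then \eqref{problem} is the problem with the Steklov condition on
$\Gamma$ and the Neumann condition elsewhere. For $0<\alpha<1$ we put
\[
\A_\alpha=\Big\{\rho:\ 0\le\rho\le1,\ \int\rho=2\pi\alpha\Big\},\qquad
S_k(\alpha)=\max_{\rho\in\A_\alpha}\lambda_k(\rho).
\]
The maximum exists because $\lambda_k$ is weakly$^*$ continuous on
$\A_\alpha$, see \cite{KOTV} and \cite[Lemma 2.1]{Sun}.

For $k\ge2$, Conjecture 1.6(2) of \cite{KOTV}, as summarized in
\cite[\S1.2]{Sun}, consists of the following assertions.
\begin{enumerate}
\item[(C1)] The maximizer of $\lambda_k$ in $\A_\alpha$ is unique up to
rotation.
\item[(C2)] It has period $2\pi/k$.
\item[(C3)] A period is made up of an arc where the density equals one and an
arc where it is positive, convex and less than one.
\item[(C4)] The maximal eigenvalue is simple for even $k$ and double for odd
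$k$.
\end{enumerate}

Our results are expressed through an auxiliary problem. We call $u$
\emph{antiperiodic} if $u(\theta+\pi)=-u(\theta)$. For $s>0$ we set
\[
J_s(u)=\E(u)+s\int(1-u^2)_+,\qquad
M(s)=\inf\{J_s(u):\ u\in H\text{ antiperiodic}\}.
\]
The next lemma is proved in Section 2.

\begin{lemma}\label{profile}
For $s>1$ the infimum is attained. Exactly one minimizer $w$ is odd and
satisfies $0\le w\le1$ on $(0,\pi)$. The following statements hold.
\begin{enumerate}
\item[(1)] The function $w$ belongs to $H^1(\T)$, is positive on $(0,\pi)$, is
nondecreasing on $[0,\pi/2]$, and $w(\pi-\theta)=w(\theta)$. The set
$\{w=1\}$ is an arc $[a,\pi-a]$ with $0<a<\pi/2$.
\item[(2)] We have $\Lambda w=Vw$, where $V$ is even and $\pi$-periodic,
$V=s$ on $[-a,a]$, and
\begin{equation}\label{Vformula}
V(\theta)=\frac1\pi\int_{-a}^a\frac{w'(t)\dd t}{\sin(\theta-t)},
\qquad a<\theta<\pi-a .
\end{equation}
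On the latter arc $V$ is positive, strictly convex and less than $s$.
Moreover, $\int V=M(s)>2\pi$.
\item[(3)] Every odd $u\in H$ satisfies $\E(u)\ge\int Vu^2$, with equality
only for multiples of $w$.
\end{enumerate}
The function $s\mapsto M(s)/(2\pi s)$ is a decreasing bijection of
$(1,\infty)$ onto $(0,1)$.
\end{lemma}

We define $s(\alpha)>1$ by the equation $M(s)=2\pi\alpha s$. With the
corresponding $V$ we put $\rho_\alpha=V/s(\alpha)$, so that
$\rho_\alpha\in\A_\alpha$. Our first result holds without any restriction on
$\alpha$.

\begin{theorem}\label{th1}
For all $0<\alpha<1$, $m\ge1$ and $\rho\in\A_\alpha$,
\[
\lambda_{2m}(\rho)\le m\,s(\alpha).
\]
Equality is possible only if $\rho$ is a rotation of $\rho_\alpha(m\theta)$.
\end{theorem}

To decide the conjecture for even $k$ we need one more eigenvalue of the same
density:
\[
\mu(\alpha)=\min\Big\{\frac{\E(u)}{\int\rho_\alpha u^2}:\ 0\ne u\in H
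\text{ even and $\pi$-periodic},\ \int\rho_\alpha u=0\Big\}.
\]

\begin{theorem}\label{th2}
Let $k=2m$. If
\begin{equation}\label{crit}
\mu(\alpha)>s(\alpha),
\end{equation}
then $S_k(\alpha)=m\,s(\alpha)$, the maximizers are exactly the rotations of
$\rho_\alpha(m\theta)$, and \textup{(C1)--(C4)} are true. If \eqref{crit}
fails, no maximizer satisfies both \textup{(C2)} and \textup{(C4)}.
\end{theorem}

\begin{theorem}\label{th3}
Condition \eqref{crit} holds for $1/2\le\alpha<1$ and fails for
$0<\alpha\le1/9$. Hence, for every even $k$, the conjecture is true in the
first range and false in the second.
\end{theorem}

The last theorem covers indices of both parities.

\begin{theorem}\label{th4}
There is an absolute constant $\alpha_0>0$ such that, for all $k\ge2$ and
$0<\alpha<\alpha_0$, no maximizer of $\lambda_k$ in $\A_\alpha$ satisfies both
\textup{(C2)} and \textup{(C3)}.
\end{theorem}

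We record two consequences, one for odd indices and one for the original
problem on partitions.

\begin{corollary}\label{cor1}
If $\alpha\ge1/2$ and $k$ is odd, then
$\frac k2\,s(\alpha)\le S_k(\alpha)\le\frac{k+1}2\,s(\alpha)$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\alpha\ge1/2$, and let $\Gamma_N\subset\T$ be sets of length
$2\pi\alpha$. Then $\lambda_{2m}(1_{\Gamma_N})$ tends to its supremum
$m\,s(\alpha)$ if and only if, after suitable rotations, $1_{\Gamma_N}$
converges weakly$^*$ to $\rho_\alpha(m\theta)$.
\end{corollary}

\begin{remark}
Such sets are obtained by a nonperiodic alternation whose nodes become equally
spaced after a change of the boundary parameter, as in \cite{Bo}. Define
$t_j$ by $\int_0^{t_j}\rho_\alpha(m\theta)\dd\theta=2\pi\alpha j/N$, and let
$\Gamma_N$ be the union of the arcs $(t_j,t_j+2\pi\alpha/N)$, $0\le j<N$. The
arcs are disjoint because $\rho_\alpha\le1$. The primitive of
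$1_{\Gamma_N}-\rho_\alpha(m\theta)$ vanishing at $0$ is bounded by
$2\pi\alpha/N$, which gives the required convergence.
\end{remark}

\begin{remark}
Theorem \ref{th4} refutes the conjecture for every $k\ge2$, but some narrower
questions are not answered here. We do not identify the maximizers for odd
$k\ge3$. We do not decide whether (C1) and (C2) alone remain true for small
$\alpha$. For even $k$ and $1/9<\alpha<1/2$ the conjecture is reduced to the
single inequality \eqref{crit}, and we do not locate the transition.
\end{remark}

The text is organized as follows. Section 2 contains the proofs of Lemma
\ref{profile} and Theorem \ref{th1}. Theorem \ref{th2} is proved in Section 3,
Theorem \ref{th3} and the corollaries in Section 4, and Theorem \ref{th4} in
Section 5. Elementary bounds for $M(s)$ are collected in the Appendix.

\section{Upper estimate for even eigenvalues}

We begin with the auxiliary problem.

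\begin{proof}[Proof of Lemma \ref{profile}]
For antiperiodic functions $\E(u)\ge\int u^2$, so a minimizer $u$ exists by
the direct method. By \eqref{douglas}, truncation at $\pm1$ does not increase
$J_s$, and we may assume $|u|\le1$.

Let $U$ be the harmonic extension of $u$. On each circle $|z|=r<1$ the
function $|U|$ is $\pi$-periodic and has a zero. Replace it on $[0,\pi]$ by
its symmetric decreasing rearrangement about $\pi/2$. The result vanishes at
$\theta=0$ and $\theta=\pi$, and we extend it as an odd function of $\theta$.
In the variable $z^2$ this operation is the circular symmetrization of $|U|$,
so it does not increase the Dirichlet integral \cite[Chapter 7]{Ba}. The
distribution of $|u|$ on $\T$ is preserved. The new trace $w$ is therefore a
minimizer. It is odd, symmetric about $\pi/2$, nondecreasing on $[0,\pi/2]$,
and $0\le w\le1$ there.

The function $(1-x^2)_+$ has Lipschitz constant $2$. Comparing $w$ with
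$w+t\phi$ as $t\to\pm0$, we get $|\langle\Lambda w,\phi\rangle|\le s\int|\phi|$
for antiperiodic $\phi\in H$. Taking antiperiodic parts extends this to all
$\phi\in H$. Hence $|\Lambda w|\le s$ almost everywhere, and $w\in H^1(\T)$.
On the open set $\{|w|<1\}$ the Euler equation is $\Lambda w=sw$. If this set
had full measure, we would have $J_s(w)=2\pi s$, whereas
$J_s(\sin\theta)=\pi(1+s)<2\pi s$. Since $w(0)=0$, it follows that
$\{w=1\}=[a,\pi-a]$ with $0<a<\pi/2$.

Put $V=s$ on the closure of $\{|w|<1\}$ and $V=w\Lambda w$ elsewhere. Then
$\Lambda w=Vw$ and $V\le s$. We have
$\Lambda w(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int w'(t)\cot\frac{\theta-t}2\dd t$.
Antiperiodicity and the identity $\cot\frac x2+\tan\frac x2=2/\sin x$ turn
this into \eqref{Vformula}. As $w'\ge0$ on $(-a,a)$, the function $V$ is
positive and strictly convex on $(a,\pi-a)$ (compare
\cite[Corollary 4.4]{Sun}). A strictly convex function has no interior
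maximum, so $V<s$ there. Also
\[
M(s)=\int Vw^2+\int V(1-w^2)=\int V .
\]

On odd functions, $\Lambda^{-1}$ is the integral operator $G$ on $(0,\pi)$
with the positive kernel
$\frac1\pi\ln\big|\sin\frac{\theta+t}2\big/\sin\frac{\theta-t}2\big|$. Thus
$w=G(Vw)>0$ on $(0,\pi)$. The compact self-adjoint operator $V^{1/2}GV^{1/2}$
has a positive kernel, and $V^{1/2}w$ is a positive eigenfunction with
eigenvalue $1$. By the Perron--Frobenius theorem, this eigenvalue is the
largest one and is simple. This is statement (3). If $u$ is any odd minimizer
with $|u|\le1$, then
\[
M(s)=J_s(u)\ge\int Vu^2+s\int(1-u^2)\ge\int V=M(s).
\]
Hence $u$ is a multiple of $w$, and $|u|=1$ where $V<s$. So $u=\pm w$.

The function $M$ is concave on $(0,\infty)$, and therefore continuous. The
inequality $\E(u)\ge\int u^2$ and the choice $u=0$ give $M(1)=2\pi$. For $s>1$
we get $M(s)=J_s(w)>J_1(w)\ge2\pi$. For $s'>s$ we have
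$M(s')/s'\le J_{s'}(w)/s'<M(s)/s$, because $\E(w)>0$. Finally, $M(s)/s\to0$ as
$s\to\infty$ by \eqref{Mupper}.
\end{proof}

Let $W$ be the harmonic extension of $w$. It is continuous in $\overline\D$,
and $W(-z)=-W(z)$. The next lemma supplies the trial function. The
parametrization of sign functions by a sphere is the one used in Pinkus's
proof \cite{Pi} of the Hobby--Rice theorem.

\begin{lemma}\label{borsuk}
Let $g_0,\dots,g_{2m-1}\in L^1(\T)$ be real, with $\int g_0\ne0$. There is a
Blaschke product $B$ of degree $n$, $1\le n\le m$, such that $\re B(0)=0$ and
$\int(W\circ B)\,g_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_{2m})$ lie on the unit sphere $\mathbb S^{2m}$. Divide
$[0,2\pi)$ into consecutive intervals of lengths $2\pi x_i^2$, and let
$\sigma_x=\sgn x_i$ on the $i$-th interval. Put
\[
F_x(z)=\frac i4\int\frac{e^{it}+z}{e^{it}-z}\,\sigma_x(t)\dd t,\qquad
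B_x=\tanh\frac{F_x}2=\frac{e^{F_x}-1}{e^{F_x}+1}.
\]
The function $\im F_x$ is the Poisson integral of $\frac\pi2\sigma_x$, and
$\re F_x(0)=0$. Hence $|B_x|\le1$, $\re B_x(0)=0$ and $B_{-x}=-B_x$.

If $\sigma_x\equiv\pm1$, then $B_x\equiv\pm i$ and $W\circ B_x\equiv\pm1$.
Otherwise $\sigma_x$ has an even number $2n$ of sign changes on $\T$, and
$1\le n\le m$. Let $(\beta_j,\gamma_j)$ be the $n$ arcs where $\sigma_x=1$.
Integration gives
\[
e^{F_x(z)}=\mathrm{const}\cdot\prod_{j=1}^n
\frac{1-ze^{-i\gamma_j}}{1-ze^{-i\beta_j}} .
\]
This rational function of degree $n$ has positive real part in $\D$ and is
purely imaginary on the circle. So $B_x$ is a Blaschke product of degree $n$.

The map $x\mapsto\sigma_x$ is continuous into $L^1(\T)$. Therefore $W(B_x(z))$
is continuous in $x$ for each $z\in\D$. These harmonic functions are bounded
by one, so their boundary values depend on $x$ continuously in the weak$^*$
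topology of $L^\infty(\T)$. Thus $x\mapsto(\int(W\circ B_x)g_j)_j$ is a
continuous odd map from $\mathbb S^{2m}$ to $\mathbb R^{2m}$. By the
Borsuk--Ulam theorem it has a zero. At this zero $B_x$ is not constant,
because $\int g_0\ne0$.
\end{proof}

\begin{lemma}\label{defect}
Let $B$ be a Blaschke product of degree $n\ge1$ with $\re B(0)=0$, and let
$u=W\circ B|_{\T}$. Then
\[
\E(u)=n\,\E(w),\qquad \int(1-u^2)\le\int(1-w^2).
\]
\end{lemma}

\begin{proof}
The identity follows from the conformal invariance of the Dirichlet integral,
since $B$ covers the disk $n$ times. Let $h$ be the harmonic extension of
$1-w^2$, and let $B(0)=iy$. The mean value theorem for $h\circ B$ gives
$\int(1-u^2)=2\pi h(iy)$. Write $1-w(\theta)^2=P(2\theta)$, where $P$ is even
and nonincreasing on $[0,\pi]$. Then $h(z)$ is the Poisson integral of $P$ at
$z^2$, and so
\[
h(iy)=\frac1\pi\int_0^\pi P(t)\,\frac{1-y^4}{1+2y^2\cos t+y^4}\dd t .
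\]
The second factor is nondecreasing in $t$ and has mean one. Chebyshev's
integral inequality yields $h(iy)\le h(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $s=s(\alpha)$, and let $\phi_0=1,\phi_1,\dots,\phi_{2m-1}$ be the first
$2m$ eigenfunctions of \eqref{problem}. Apply Lemma \ref{borsuk} with
$g_j=\rho\phi_j$, and put $u=W\circ B|_\T$. Since $\rho\le1$ and $|u|\le1$,
Lemma \ref{defect} gives
\begin{equation}\label{mass}
\int\rho u^2=2\pi\alpha-\int\rho(1-u^2)\ge2\pi\alpha-\int(1-u^2)
\ge\frac{M(s)}s-\int(1-w^2)=\frac{\E(w)}s .
\end{equation}
By the variational principle,
\begin{equation}\label{rayleigh}
\lambda_{2m}(\rho)\int\rho u^2\le\E(u)\le m\,\E(w).
\end{equation}
Hence $\lambda_{2m}(\rho)\le ms$.

Suppose that equality holds. Then \eqref{mass} shows that $\rho=1$ almost
everywhere on the nonempty open set $\{|u|<1\}$, and \eqref{rayleigh} shows
that $\Lambda u=ms\rho u$. Write $B(e^{i\theta})=e^{i\psi(\theta)}$, where
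$\psi$ is real analytic and $\psi'>0$. By the chain rule,
$\Lambda u=\psi'\,V(\psi)\,u$. As $u$ has finitely many zeros,
\[
ms\,\rho=\psi'\,V(\psi)\quad\text{almost everywhere}.
\]
On $\{|u|<1\}$ we have $V(\psi)=s$ and $\rho=1$, so $\psi'=m$ there. By
analyticity, $\psi(\theta)=m\theta+\omega$ with a constant $\omega$. Therefore
$\rho(\theta)=\rho_\alpha(m\theta+\omega)$.
\end{proof}

\section{Maximizing densities for even indices}

In this section we prove Theorem \ref{th2}. Two facts on periodic weights come
first. They are needed again in Section 5, so we state them for all $k$.

\begin{lemma}\label{sector}
Let $Z\ge0$ be a bounded, even, $\pi$-periodic weight, $Z\not\equiv0$. Suppose
that $\E(u)\ge\int Zu^2$
\begin{enumerate}
\item[(i)] for all odd antiperiodic $u\in H$, and
\item[(ii)] for all even $\pi$-periodic $u\in H$ with $\int Zu=0$.
\end{enumerate}
Then the weight $Z_k(\theta)=Z(k\theta/2)$ satisfies $\lambda_k(Z_k)\ge k/2$
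for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $\D_+$ be the right half of the disk. Take $f\in H^1(\D_+)$ with
$\int_{-\pi/2}^{\pi/2}Zf\dd\theta=0$, and extend it evenly across the
imaginary axis. The odd part of its trace is as in (i), and the even part is
as in (ii). These parts are orthogonal for both quadratic forms. Hence
\begin{equation}\label{half}
\int_{\D_+}|\nabla f|^2\ge\int_{-\pi/2}^{\pi/2}Zf^2\dd\theta .
\end{equation}
The function $(ze^{-2\pi ij/k})^{k/2}$ maps the sector
$|\theta-2\pi j/k|<\pi/k$ conformally onto $\D_+$. Suppose that $Z_ku$ has
zero integral over the arc of each of these $k$ sectors. Applying \eqref{half}
to the harmonic extension of $u$ in every sector and adding, we obtain
\begin{equation}\label{bracket}
\E(u)\ge\frac k2\int Z_ku^2 .
\end{equation}
This holds under $k$ linear conditions, and the max-min principle gives the
claim.
\end{proof}

\begin{lemma}\label{trig}
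Let $\rho\in\A_\alpha$ have period $2\pi/k$, $k\ge2$. There is a
$k$-dimensional space $L$ of trigonometric polynomials of degree at most $k/2$
on which $\E(u)\le\frac k{2\alpha}\int\rho u^2$. Every $2\pi/k$-periodic
$f\in H$ with $\int\rho f=0$ is orthogonal to $L$ for both forms.
\end{lemma}

\begin{proof}
Take all trigonometric polynomials of degree less than $k/2$. If $k$ is even,
add $\cos(k\theta/2+\omega)$, with $\omega$ chosen so that
$\int\rho\cos(k\theta+2\omega)\dd\theta\ge0$. All frequencies of $\rho$ are
multiples of $k$. Hence, for $u\in L$,
\[
\int\rho u^2\ge\alpha\int u^2\ge\frac{2\alpha}k\,\E(u).
\]
The frequencies of $\rho f$ and of $\Lambda f$ are nonzero multiples of $k$,
which gives the orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $s=s(\alpha)$ and $\rho_*(\theta)=\rho_\alpha(m\theta)$.

Suppose first that \eqref{crit} holds. By Lemma \ref{profile}(3) and
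\eqref{crit}, the weight $Z=V$ satisfies the hypotheses of Lemma \ref{sector}.
Thus $\lambda_k(\rho_*)\ge ms$. Theorem \ref{th1} now gives $S_k(\alpha)=ms$
and (C1), while (C2) and (C3) follow from Lemma \ref{profile}(2).

Let us check (C4). Lemma \ref{trig} gives $\lambda_{k-1}(\rho_*)\le m/\alpha$.
This is less than $ms$, because $2\pi\alpha s=M(s)>2\pi$. Assume that
$\lambda_{k+1}(\rho_*)=ms$. The span of the first $k+2$ eigenfunctions then
contains a two-dimensional subspace satisfying the $k$ conditions imposed in
Lemma \ref{sector}. Its elements give equality in \eqref{bracket}, and hence
in \eqref{half} for each sector. Equality in \eqref{half} forces the extended
function to be harmonic. Its even part vanishes by the strict inequality
\eqref{crit}, and its odd part is a multiple of $W$ by Lemma
\ref{profile}(3). So the harmonic extension of an element of the subspace
equals $c_jW(z^m)$ in the $j$-th sector. On the separating radii $z^m$ is
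purely imaginary and $W(z^m)\ne0$. By continuity all the $c_j$ coincide. The
subspace is then at most one-dimensional, a contradiction.

Conversely, let a maximizer $\rho$ have period $\pi/m$, and let
$\lambda=\lambda_k(\rho)$ be simple. We have to deduce \eqref{crit}.
Comparison with the constant density gives $\lambda\ge m/\alpha$. Therefore
the form
\[
Q(f)=\E(f)-\lambda\int\rho f^2
\]
is nonpositive on the space $L$ of Lemma \ref{trig}. By simplicity, $Q$ cannot
be nonpositive on a space of dimension $k+2$.

We use the optimality condition \cite[Lemma 4.1]{Sun}: at a maximizer there is
a nonzero vector function, whose components are eigenfunctions for
$\lambda_k$, and whose length equals its maximum over $\T$ almost everywhere
on $\{\rho<1\}$. In our case this means that the eigenfunction $u\in H^1(\T)$
can be normalized so that
\begin{equation}\label{opt}
|u|\le1,\qquad |u|=1\ \text{ almost everywhere on }\{\rho<1\}.
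\end{equation}
By simplicity, $u(\theta+\pi/m)=\pm u(\theta)$.

We exclude the plus sign. By \eqref{opt}, the function
$g=\lambda u-\Lambda u=\lambda(1-\rho)u$ is nonnegative where $u=1$,
nonpositive where $u=-1$, and zero elsewhere. Hence
\[
\big(g(\theta+t)-g(\theta)\big)\big(u(\theta+t)-u(\theta)\big)\ge0 .
\]
Thus $d=u(\cdot+t)-u$ satisfies $\E(d)\le\lambda\int d^2$. Dividing by $t^2$
and letting $t\to0$, we obtain $u'\in H$ and $\E(u')\le\lambda\int u'^2$.
Since $u'=0$ almost everywhere on $\{|u|=1\}$, we have $\rho u'=u'$.
Consequently $Q(u')\le0$ and $\int\rho u'=0$. Also $\int\rho u=0$, and $u$
lies in the kernel of $Q$. The nonzero functions $u$ and $u'$ are orthogonal
in $L^2(\T)$, hence independent. If $u$ were $\pi/m$-periodic, Lemma
\ref{trig} would show that $Q\le0$ on the $(k+2)$-dimensional space
$L\oplus\operatorname{span}\{u,u'\}$. This is impossible.

So $u(\theta)=v(m\theta)$ with an antiperiodic $v$. By \eqref{opt},
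\[
M(\lambda/m)\le J_{\lambda/m}(v)
=\frac\lambda m\Big(\int\rho u^2+\int\rho(1-u^2)\Big)
=2\pi\alpha\,\frac\lambda m .
\]
The monotonicity in Lemma \ref{profile} gives $\lambda/m\ge s$. By Theorem
\ref{th1}, $\lambda=ms$, and after a rotation $\rho=\rho_*$.

Assume finally that $\mu(\alpha)\le s$, and let $f$ be a minimizer in the
definition of $\mu(\alpha)$. By Lemma \ref{trig}, $Q\le0$ on
$L\oplus\operatorname{span}\{f(m\theta)\}$. The function $w(m\theta)$ lies in
the kernel of $Q$. It does not belong to this space, since it changes sign
under the shift by $\pi/m$ and is not a trigonometric polynomial. We again
obtain a nonpositive space of dimension $k+2$. This contradiction proves
\eqref{crit}.
\end{proof}

\section{Verification of the criterion}

Here we prove Theorem \ref{th3}. We need a Hardy inequality and a bound for
the arc on which $\rho_\alpha=1$.

\begin{lemma}\label{hardy}
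Every odd $u\in H$ satisfies
$\displaystyle\E(u)\ge\frac2\pi\int\frac{u^2}{|\sin\theta|}\dd\theta$.
\end{lemma}

\begin{proof}
For $\theta,t\in(0,\pi)$ put $K_\pm=\sin^{-2}\frac{\theta\pm t}2$. Then
$K_-\ge K_+$ and $\int_0^\pi K_+\dd t=4/\sin\theta$. By \eqref{douglas},
\begin{align*}
\E(u)&=\frac1{4\pi}\int_0^\pi\!\!\int_0^\pi
\big[(u(\theta)-u(t))^2K_-+(u(\theta)+u(t))^2K_+\big]\dd\theta\dd t\\
&\ge\frac1\pi\int_0^\pi\!\!\int_0^\pi u(\theta)^2K_+\dd t\dd\theta
=\frac4\pi\int_0^\pi\frac{u^2}{\sin\theta}\dd\theta .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{arc}
In the notation of Lemma \ref{profile}, $s\sin a\le3\pi/8$.
\end{lemma}

\begin{proof}
Let $b=\sin a$, and consider
\[
F(z)=\frac{\sqrt{1-2z^2\cos2a+z^4}+z^2-1}{2z},
\]
where the root equals $1$ at the origin. This odd function is holomorphic in
$\D$ and has finite Dirichlet integral. On $[-a,a]$ its boundary value is
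$\sqrt{b^2-\sin^2\theta}+i\sin\theta$, and on $[a,\pi-a]$ it is purely
imaginary. Hence $\phi=\re F|_\T$ is antiperiodic and vanishes where $|w|=1$.
Moreover,
\begin{gather*}
\E(\phi)=\int\phi\dd(\im F)
=2\int_{-a}^a\sqrt{b^2-\sin^2\theta}\,\cos\theta\dd\theta=\pi b^2,\\
\int\phi^2\ge2\int_{-a}^a(b^2-\sin^2\theta)\cos\theta\dd\theta=\frac83\,b^3 .
\end{gather*}
The function $\phi_\varepsilon=(|\phi|-\varepsilon)_+\sgn\phi$ has compact
support in $\{|w|<1\}$. The second variation of $J_s$ at $w$, together with
\eqref{douglas}, gives
$s\int\phi_\varepsilon^2\le\E(\phi_\varepsilon)\le\E(\phi)$. It remains to let
$\varepsilon\to0$.
\end{proof}

We shall also use the following change of variable. For $\kappa>0$ let
\[
C_\kappa(z)=\frac{z^2-c}{1-cz^2},\qquad c=\frac{\kappa-1}{\kappa+1}.
\]
Then $C_\kappa(e^{i\theta})=e^{it}$ with $\tan\frac t2=\kappa\tan\theta$. An
even $\pi$-periodic function can be written as $u(\theta)=v(t)$ with $v$ even.
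For a $\pi$-periodic weight $Z$ we have
\begin{equation}\label{change}
\E(u)=2\E(v),\qquad\int Zu^2\dd\theta=2\int qv^2\dd t,\qquad
q=Z\,\frac{\cos^2\theta+\kappa^2\sin^2\theta}{2\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\alpha\ge1/2$ and $s=s(\alpha)$. By \eqref{Mvalues}, $M(3)/(6\pi)<1/2$,
and so $s<3$. Let $u$ be a minimizer in the definition of $\mu(\alpha)$. Since
$\int Vu=0$, subtracting a constant from $u$ can only increase $\int Vu^2$. It
is therefore enough to find a constant $c_0$ with
\begin{equation}\label{goal}
\int V(u-c_0)^2<\E(u).
\end{equation}
If $s<2$, we take for $c_0$ the mean of $u$. Then \eqref{goal} follows from
$V\le s$ and $2\int(u-c_0)^2\le\E(u)$.

Let $2\le s<3$. We use \eqref{change} with $Z=V$ and $\kappa=2s/3<2$, and take
for $c_0$ the mean of $v$. Put
\[
q^*(t)=\min\Big\{2,\ \frac12+\frac1{\pi|\cos t|}\Big\}.
\]
Write $v-c_0=v_1+v_2$, where $v_1$ collects the terms $\cos nt$ with odd $n$
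and $v_2$ those with even $n\ge2$. These parts are orthogonal for $\E$ and in
$L^2(q^*\dd t)$. We have $\int q^*v_2^2\le2\int v_2^2\le\E(v_2)$. The function
$v_1$ is odd about $\pi/2$. Averaging Lemma \ref{hardy} with the inequality
$\int v_1^2\le\E(v_1)$, we get $\int q^*v_1^2\le\E(v_1)$. Thus \eqref{goal}
follows once we show that $q<q^*$ almost everywhere.

For $0<\theta<\pi/2$ put $Y=\kappa^2\tan^2\theta$ and
$p=2q/(1+Y)=\kappa^{-1}V\cos^2\theta$. Since $\cos t=(1-Y)/(1+Y)$, the
inequality $q<q^*$ means that
\begin{equation}\label{two}
p<\frac4{1+Y}\qquad\text{and}\qquad p<\frac1{1+Y}+\frac2{\pi|Y-1|}.
\end{equation}
We always have $p\le s/\kappa=3/2$. This proves the first inequality for
$Y<5/3$. For $Y\ge5/3$ the first inequality follows from the second, because
$\frac{Y-1}{Y+1}\ge\frac14>\frac2{3\pi}$.

Consider the second inequality. For $Y<1$ its right side is at least
$\frac12(1+\sqrt{2/\pi})^2>3/2$, by the Cauchy--Schwarz inequality. For
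$1<Y\le3/2$ it is at least $\frac25+\frac4\pi>3/2$. It remains to treat
$Y>3/2$. By Lemma \ref{arc},
\[
\cos^2a\ge1-\Big(\frac{3\pi}{16}\Big)^2>0.65,\qquad
\kappa^2\tan^2a\le\frac{\pi^2}{16\cos^2a}<1 .
\]
In particular $\theta>a$. In \eqref{Vformula} the function $w'$ is even and
nonnegative, and $\int_0^aw'=1$. The convexity of $1/\sin x$ gives
\[
V(\theta)\le\frac1\pi\Big(\frac1{\sin(\theta-a)}+\frac1{\sin(\theta+a)}\Big)
=\frac{2\sin\theta}{\pi\cos a\,\cos^2\theta\,(\tan^2\theta-\tan^2a)} .
\]
Hence $(Y-1)p\le2\kappa\sin\theta/(\pi\cos a)$. Further,
$\kappa^2\sin^2\theta=\kappa^2Y/(\kappa^2+Y)\le4Y/(4+Y)$. With
$\zeta=\frac{Y-1}{Y+1}\in(\frac15,1)$ we obtain
\[
\big((Y-1)p\big)^2\le\frac{16}{0.65\,\pi^2}\cdot\frac Y{4+Y}
<\frac52\cdot\frac{1+\zeta}{5-3\zeta}.
\]
The second inequality in \eqref{two} reads $(Y-1)p<\zeta+2/\pi$. As
$2/\pi>0.63$, it suffices to check that
\[
R(\zeta)=(\zeta+0.63)^2(5-3\zeta)-\tfrac52(1+\zeta)>0
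\quad\text{on }[\tfrac15,1].
\]
On this interval $R''=2.44-18\zeta<0$, while $R(\frac15)>0.03$ and $R(1)>0.3$.
This proves \eqref{crit} for $\alpha\ge1/2$.

Now let $\alpha\le1/9$. By \eqref{Mvalues}, $M(18)/(36\pi)>1/9$. Hence $s>18$
and $\int V=M(s)\ge M(18)>4\pi$. As $\kappa\to0$ and $\kappa\to\infty$, the
function $\re C_\kappa$ tends almost everywhere on $\T$ to $1$ and to $-1$,
respectively. So we can choose $\kappa$ with $\int V\re C_\kappa=0$. The
function $u=\re C_\kappa|_\T$ is even and $\pi$-periodic, and
$\tilde u=\im C_\kappa|_\T$ is odd. We have $u^2+\tilde u^2=1$ and
$\E(u)+\E(\tilde u)=4\pi$. Applying Lemma \ref{profile}(3) to $\tilde u$, we
get
\[
\E(u)-\int Vu^2\le4\pi-\int V<0 .
\]
Thus $\mu(\alpha)<s(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The lower bound in Corollary \ref{cor1} follows from Lemma \ref{sector} with
$Z=V$, since $\rho_\alpha(k\theta/2)$ belongs to $\A_\alpha$. The upper bound
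follows from $\lambda_k\le\lambda_{k+1}$ and Theorem \ref{th1}. The set
$\A_\alpha$ is compact and metrizable in the weak$^*$ topology, and
$\lambda_{2m}$ is continuous on it. So a sequence is maximizing exactly when
it approaches the set of maximizers. By Theorems \ref{th2} and \ref{th3}, that
set consists of the rotations of $\rho_\alpha(m\theta)$. This gives Corollary
\ref{cor2}.
\end{proof}

\section{Maximizing densities for a short Steklov part}

The proof of Theorem \ref{th4} rests on a lower bound that is uniform in $k$.
It is a quantitative version, for bounded densities, of the sharpness result
in \cite{GP}.

\begin{lemma}\label{lower}
If $\alpha=\dfrac{2\arctan\kappa}{\pi\kappa}$ with $\kappa>0$, then
$\alpha S_k(\alpha)\ge\dfrac{2k}\pi\arctan\kappa$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{sector} to
\[
Z(\theta)=\frac{2\kappa|\cos\theta|}{1+\kappa^2\sin^2\theta}.
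\]
In \eqref{change} this weight has $q\le1$. Subtracting the mean of $v$, as in
\eqref{goal}, we obtain condition (ii).

Let $u$ be odd and antiperiodic. The map $(z-z^{-1})/(2i)$ takes the quarter
$0<\theta<\pi/2$ of the disk conformally onto the first quadrant. It sends the
real radius to the imaginary half-axis, and $e^{i\theta}$ to $\sin\theta$.
Transplant the harmonic extension of $u$ and reflect it oddly across the
imaginary axis. We get a function $f$ in the upper half-plane with Dirichlet
integral $\E(u)/2$. Now map the half-plane onto $\D$ so that $i/\kappa$ goes
to $0$. Arc length corresponds to the measure $2\kappa\dd x/(1+\kappa^2x^2)$,
and $f$ has mean zero with respect to it. Since $\lambda_1(1)=1$,
\[
\frac{\E(u)}2\ge\int_{-1}^1\frac{2\kappa f(x)^2}{1+\kappa^2x^2}\dd x
=\frac12\int Zu^2 .
\]
This is condition (i). Finally, $Z\le2\kappa$ and $\int Z=8\arctan\kappa$.
Therefore $Z_k/(2\kappa)\in\A_\alpha$ and $S_k(\alpha)\ge k\kappa$.
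\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Suppose the theorem is false. Then there are $\alpha_j\to0$, $k_j\ge2$ and
maximizers $\rho_j(\theta)=r_j(k_j\theta)$, where $r_j\in\A_{\alpha_j}$ is
convex on every arc that avoids two exceptional points. By Lemma \ref{lower},
\begin{equation}\label{nearly}
\liminf_{j\to\infty}\frac{\alpha_j\lambda_{k_j}(\rho_j)}{k_j}\ge1 .
\end{equation}
Let $\phi$ be an eigenfunction for $\lambda_1(r_j)$. Adding $\phi(k_j\theta)$
to the space $L$ of Lemma \ref{trig}, we see that
\[
\lambda_{k_j}(\rho_j)\le k_j\max\Big\{\frac1{2\alpha_j},\ \lambda_1(r_j)\Big\}.
\]
Hence $\beta_j=\min\{1,\alpha_j\lambda_1(r_j)\}\to1$.

Let $\nu_j=r_j\dd t/(2\pi\alpha_j)$. Every probability measure on the circle
without atoms has a conformal barycenter \cite{DE}. That is, there is
$z_j\in\D$ such that the image $\eta_j$ of $\nu_j$ under
$z\mapsto(z-z_j)/(1-\bar z_jz)$ satisfies $\int e^{i\tau}\dd\eta_j=0$.
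Rotating $r_j$ and passing to a subsequence, we may assume that $z_j\in[0,1)$
and $z_j\to z_*\in[0,1]$.

By the conformal invariance of $\E$, the Hermitian form
\[
Q_j(f)=\E(f)-2\pi\beta_j\Big(\int|f|^2\dd\eta_j-\Big|\int f\dd\eta_j\Big|^2\Big)
\]
is nonnegative on smooth complex functions. We have
$Q_j(e^{i\tau})=2\pi(1-\beta_j)\to0$. For $n\ge2$,
\[
Q_j(e^{in\tau})\le2\pi n,\qquad
Q_j(e^{in\tau},e^{i\tau})=-2\pi\beta_j\int e^{i(n-1)\tau}\dd\eta_j .
\]
By the Cauchy--Schwarz inequality, every Fourier coefficient of $\eta_j$ with
nonzero index tends to zero. Thus $\eta_j\to\mathrm d\tau/(2\pi)$ weakly.

Suppose that $z_*=0$. Then $c_j=\int e^{it}\dd\nu_j\to0$. Let $u$ be a
trigonometric polynomial of degree at most $n_j=\lceil k_j/2\rceil$. The
degree of $u^2$ is less than $2k_j$, and so
\[
\int\rho_ju^2\ge\alpha_j(1-2|c_j|)\int u^2 .
\]
These polynomials form a space of dimension at least $k_j+1$, and
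$n_j\le2k_j/3$. For large $j$ we get
$\alpha_j\lambda_{k_j}(\rho_j)/k_j\le\frac23(1-2|c_j|)^{-1}$. This contradicts
\eqref{nearly}, so $z_*>0$.

If $z_*<1$, the measures $\nu_j$ converge weakly to
\[
\frac1{2\pi}\,\frac{1-z_*^2}{1-2z_*\cos t+z_*^2}\dd t .
\]
If $z_*=1$, put $\varepsilon_j=(1-z_j)/(1+z_j)$ and $x=t/(2\varepsilon_j)$ for
$|t|<\pi$. Since $\tan\frac t2=\varepsilon_j\tan\frac\tau2$, we have
$x\to\tan\frac\tau2$ locally uniformly for $|\tau|<\pi$. In the variable $x$,
the measures $\nu_j$ therefore converge weakly to $\mathrm dx/(\pi(1+x^2))$.

In both cases the limit density has a negative second derivative on an
interval around $0$. After passing to a subsequence, we can find a subinterval
that contains no exceptional point for large $j$. There the densities of the
approximating measures are convex. Their second derivatives are nonnegative
distributions, and this property passes to the weak limit. The contradiction
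proves the theorem.
\end{proof}

\section{Appendix}

We prove the bounds used above, namely
\begin{gather}
M(s)\le\frac8\pi\Big(\frac52+\ln\frac{\pi s}3\Big),\qquad s\ge1,
\label{Mupper}\\
M(3)<3\pi,\qquad M(18)>4\pi .\label{Mvalues}
\end{gather}

For $0<\delta<\pi/2$, let $u$ be the odd antiperiodic function equal to
$\min\{\theta/\delta,1\}$ on $[0,\pi/2]$. Its sine coefficients are
$4\sin(n\delta)/(\pi n^2\delta)$ for odd $n$. Hence
\[
\E(u)=\frac{16f(\delta)}{\pi\delta^2},\qquad
f(\delta)=\sum_{n\ge1,\ n\text{ odd}}\frac{\sin^2n\delta}{n^3},\qquad
\int(1-u^2)=\frac{8\delta}3 .
\]
We have $f(0)=f'(0)=0$ and $f''(\delta)=\ln\cot\delta\le\ln(1/\delta)$. So
$f(\delta)\le\frac{\delta^2}2(\frac32+\ln\frac1\delta)$. The choice
$\delta=3/(\pi s)$ gives \eqref{Mupper}. In particular,
$M(3)\le\frac8\pi(\frac52+\ln\pi)<9.3<3\pi$.

For the lower bound, define $\delta\in(0,\pi/2)$ by $\sin\delta=2/(\pi s)$.
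Lemma \ref{hardy}, applied to $w$, gives
\[
M(s)\ge\int\min\Big\{s,\frac2{\pi|\sin\theta|}\Big\}\dd\theta
=4s\delta+\frac8\pi\ln\cot\frac\delta2
\ge\frac8\pi\Big(1+\ln\cot\frac\delta2\Big).
\]
For $s=18$ we have $\cot\frac\delta2=9\pi(1+\cos\delta)>54$. Therefore
$M(18)>\frac8\pi(1+\ln54)>12.7>4\pi$.

\end{document}
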